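\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}[2]{\mathtt{C}_{#1}^{#2}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=(\alph*),itemsep=.12cm}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
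\title{Simple modules of relative cellular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the axioms, of Ehrig--Tubbenhauer's
classification of the simple modules of a relative cellular algebra.
It uses neither projective modules nor primitive idempotents.

The proof also shows that one of the axioms is not needed for the
classification, and that finite dimension can be weakened to a descending
chain condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A good basis of an algebra can make its simple modules computable by linear
algebra. The model for this is Graham--Lehrer's theory of \textit{cellular
algebras} \cite{GL}. There the basis is divided into cells, indexed by a
poset $\X$. Each $\lambda\in\X$ gives a cell module $\Delta(\lambda)$ with a
bilinear form, and the simple modules are the non-zero quotients
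$L(\lambda)$ of the cell modules by the radicals of these forms.

Ehrig--Tubbenhauer \cite{ET} replaced the order on $\X$ by a family of orders
$<_{\eps}$, one for each member $\eps$ of a set of orthogonal idempotents.
Their \textit{relative cellular algebras} include affine zigzag algebras,
annular arc algebras and the restricted enveloping algebra of
$\mathfrak{sl}_2$. The main theorem of their theory,
\cite[Theorem 3.17]{ET}, says that the $L(\lambda)$ still classify the simple
modules.

The obstacle is that the orders may contradict one another, so that the
cells no longer give a chain of two-sided ideals. The proof in \cite{ET},
which is the only one we know of, gets around this by studying projective
modules. It filters them, identifies the layers with tensor products,
computes homomorphisms from the layers to cell modules, and shows that the
projective attached to a suitable primitive idempotent has a unique maximal
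layer. See \cite[Sections 3.2--3.4]{ET}.

In this note we work with the simple module $L$ itself. We fix an idempotent
$\eps$ with $\eps L\neq 0$, and from then on use only the order $<_{\eps}$.
A $<_{\eps}$-minimal cell acting non-trivially on $\eps L$ gives a surjection
from a cell module onto $L$. If $L$ has two labels, then each is
$\leq_{\eps}$ the other.

Choosing an extremal cell that does not annihilate a module is a classical
idea. It is the \textit{apex} of Clifford--Munn--Ponizovski\u{\i} theory, see
\cite{GMS}, and it was used for sandwich cellular algebras by
Tubbenhauer--Vaz \cite[Lemma 2.15 and Theorem 2.16]{TV}, see also \cite{Tu}.
They observe in \cite[Remark 2.3]{TV} that their definition has a relative
variant, but their classification is formulated for a single order and its
two-sided ideals. Our contribution is to run the apex argument with left
ideals, at one idempotent chosen from the module, and to see that this same
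idempotent separates the labels.

\subsection*{Outline}

\begin{enumerate}[label=(\roman*)]
\item Section~\ref{section:data} recalls the axioms and constructs the cell
modules and their forms. This material is from \cite{GL} and \cite{ET}. We
prove all that we use, so no outside result enters the argument.

\item Section~\ref{section:simples} proves the classification,
Theorem~\ref{theorem:main}. The triangularity of decomposition numbers is a
by-product.

\item Section~\ref{section:examples} illustrates the proof and discusses its
hypotheses. It is not needed for the theorem.
\end{enumerate}

\subsection*{Conventions}

The ground field $\K$ is arbitrary. Algebras are associative, but need not be
unital or finite-dimensional, and modules are left modules of any dimension.
A module $L$ is \textit{simple} if the action on it is non-zero and its only
submodules are $0$ and $L$. For unital algebras this is the usual notion.
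Numbers in citations of \cite{ET} refer to the arXiv version.

\section{Relative cell data}\label{section:data}

\subsection{The axioms}

The following is \cite[Definition 2.1]{ET}, with one condition moved to the
end.

\begin{definition}\label{definition:datum}
An algebra $\R$ is \textit{relative cellular} if it comes with the following
data.
\begin{enumerate}
\item A set $\X$, finite non-empty sets $\M(\lambda)$ for $\lambda\in\X$, and
a basis of $\R$ consisting of elements $\C{S,T}{\lambda}$, indexed by
$\lambda\in\X$ and $S,T\in\M(\lambda)$.

\item A linear anti-involution ${}^{\star}$ of $\R$ sending
$\C{S,T}{\lambda}$ to $\C{T,S}{\lambda}$.

\item A set $\E$ of non-zero, pairwise orthogonal, ${}^{\star}$-fixed
idempotents, a partial order $<_{\eps}$ on $\X$ for each $\eps\in\E$, and an
element $\eps_S\in\E$ for each $\lambda\in\X$ and $S\in\M(\lambda)$, such that
\[
\eps\,\C{S,T}{\lambda}=\delta_{\eps,\eps_S}\C{S,T}{\lambda}
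\quad\text{for all }\eps\in\E.
\]
\end{enumerate}
Write $\R(<_{\eps}\lambda)$ for the span of all $\C{U,V}{\mu}$ with
$\mu<_{\eps}\lambda$, and define $\R(\leq_{\eps}\lambda)$ likewise. The data
have to satisfy two further conditions.
\begin{enumerate}[start=4]
\item For every $a\in\R$ there are scalars $r_a(S',S)$, independent of $T$,
with
\begin{equation}\label{eq:left}
a\,\C{S,T}{\lambda}\in
\sum_{S'\in\M(\lambda)}r_a(S',S)\,\C{S',T}{\lambda}
+\R(<_{\eps_T}\lambda)\eps_T.
\end{equation}

\item We have $\eps\R\eps\,\C{S,T}{\lambda}\subset\R(\leq_{\eps}\lambda)$ for
all $\eps\in\E$ and all basis elements $\C{S,T}{\lambda}$.
\end{enumerate}
\end{definition}

\textit{In Sections~\ref{section:data} and \ref{section:simples} we assume
only (a)--(d).}

By (b) and (c) we also have
$\C{S,T}{\lambda}\eps=\delta_{\eps,\eps_T}\C{S,T}{\lambda}$. Hence
$\R(<_{\eps}\lambda)\eps$ is spanned by the $\C{U,V}{\mu}$ with
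$\mu<_{\eps}\lambda$ and $\eps_V=\eps$, and $\eps\R(<_{\eps}\lambda)$ by those
with $\mu<_{\eps}\lambda$ and $\eps_U=\eps$. Applying ${}^{\star}$ to
\eqref{eq:left} gives
\begin{equation}\label{eq:right}
\C{S,T}{\lambda}\,a\in
\sum_{T'\in\M(\lambda)}r_{a^{\star}}(T',T)\,\C{S,T'}{\lambda}
+\eps_S\R(<_{\eps_S}\lambda).
\end{equation}

\subsection{Cell modules and their forms}

Fix $T\in\M(\lambda)$. By \eqref{eq:left} and transitivity of $<_{\eps_T}$,
both $J=\R(<_{\eps_T}\lambda)\eps_T$ and
$J+\K\{\C{S,T}{\lambda}\mid S\in\M(\lambda)\}$ are left ideals. Their quotient
is the \textit{cell module} $\Delta(\lambda)$. The classes $m_S$ of the
$\C{S,T}{\lambda}$ form a basis of it, and
\begin{equation}\label{eq:action}
a\,m_S=\sum_{S'\in\M(\lambda)}r_a(S',S)\,m_{S'},
\qquad
\eps\,m_S=\delta_{\eps,\eps_S}m_S
\qquad(a\in\R,\ \eps\in\E).
\end{equation}
In particular, $\Delta(\lambda)$ does not depend on $T$.

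Define a bilinear form on $\Delta(\lambda)$ by
\[
\phi^{\lambda}(m_T,m_U)=\text{the coefficient of }\C{S,V}{\lambda}
\text{ in }\C{S,T}{\lambda}\C{U,V}{\lambda}.
\]
This coefficient is independent of $V$ by \eqref{eq:left} and of $S$ by
\eqref{eq:right}. Applying ${}^{\star}$ to the product shows that
$\phi^{\lambda}$ is symmetric. As in \cite[Section 3.1]{ET}, we let
$\rad(\lambda)$ be the radical of $\phi^{\lambda}$, and put
\[
\X_0=\{\lambda\in\X\mid\phi^{\lambda}\neq 0\},
\qquad
L(\lambda)=\Delta(\lambda)/\rad(\lambda)\quad\text{for }\lambda\in\X_0.
\]

We need one lemma, cf. \cite[Lemmas 3.3 and 3.9]{ET}.

\begin{lemma}\label{lemma:action}
Let $\lambda,\mu\in\X$ and $S,T\in\M(\lambda)$.
\begin{enumerate}
\item If $\C{S,T}{\lambda}\Delta(\mu)\neq 0$, then $\mu\leq_{\eps_S}\lambda$.

\item For $x\in\Delta(\lambda)$ we have
$\C{S,T}{\lambda}x=\phi^{\lambda}(m_T,x)\,m_S$.

\item The subspace $\rad(\lambda)$ is a submodule of $\Delta(\lambda)$.
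\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a) and (b).} Let $U,U',V\in\M(\mu)$. By \eqref{eq:left} and
\eqref{eq:action}, the coefficient of $m_{U'}$ in $\C{S,T}{\lambda}m_U$ is the
coefficient of $\C{U',V}{\mu}$ in $\C{S,T}{\lambda}\C{U,V}{\mu}$. By
\eqref{eq:right}, this vanishes unless either $\mu<_{\eps_S}\lambda$, or
$\mu=\lambda$ and $U'=S$. In the latter case it is
$\phi^{\lambda}(m_T,m_U)$ by definition.

\step{(c).} By (b), $\rad(\lambda)$ is the set of vectors killed by all
$\C{S,T}{\lambda}$. Let $x$ be such a vector and let $a\in\R$. By (a),
$\eps_S\R(<_{\eps_S}\lambda)$ kills $\Delta(\lambda)$. So \eqref{eq:right}
gives $\C{S,T}{\lambda}ax=0$ for all $S,T$.
\end{proof}

\section{Simple modules}\label{section:simples}

\subsection{The classification}

For finite $\X$ the hypothesis of the next theorem is automatic, so it
contains \cite[Theorem 3.17]{ET}.

\begin{theorem}\label{theorem:main}
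Suppose that none of the orders $<_{\eps}$ has an infinite descending chain.
Then the modules $L(\lambda)$ for $\lambda\in\X_0$ are simple and pairwise
non-isomorphic, and every simple $\R$-module is isomorphic to one of them.
\end{theorem}

\begin{proof}
\textit{Simplicity.} Let $\lambda\in\X_0$ and
$x\in\Delta(\lambda)\setminus\rad(\lambda)$. Choose $T$ with
$\phi^{\lambda}(m_T,x)\neq 0$. By Lemma~\ref{lemma:action}(b), $\R x$ contains
every $m_S$, so $\R x=\Delta(\lambda)$. Thus $\rad(\lambda)$ is the unique
maximal submodule of $\Delta(\lambda)$, and $L(\lambda)$ is simple.

\step{Completeness.} Let $L$ be simple. Some basis element acts non-trivially
on $L$, so we can fix $\eps\in\E$ with $\eps L\neq 0$ and
$\R\eps L\neq 0$. Among the basis elements $\C{S,T}{\lambda}$ with
$\eps_T=\eps$ and $\C{S,T}{\lambda}L\neq 0$, choose one for which $\lambda$ is
$<_{\eps}$-minimal. Choose $v\in L$ with $\C{S,T}{\lambda}v\neq 0$. Minimality
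says that $\R(<_{\eps}\lambda)\eps$ kills $L$. Hence, by \eqref{eq:left} and
\eqref{eq:action},
\begin{equation}\label{eq:map}
\Delta(\lambda)\longrightarrow L,\qquad m_U\longmapsto\C{U,T}{\lambda}v
\end{equation}
is a module map. It is non-zero, and therefore onto. Since $\C{S,T}{\lambda}$
does not kill the quotient $L$, it does not kill $\Delta(\lambda)$, and
Lemma~\ref{lemma:action}(b) gives $\lambda\in\X_0$. The kernel of
\eqref{eq:map} is a maximal submodule, so it is $\rad(\lambda)$, and
$L\cong L(\lambda)$.

\step{Non-redundancy.} Let $\lambda,\mu\in\X_0$ with $L(\lambda)\cong L(\mu)$,
and fix $\eps\in\E$ that acts non-trivially on this module. By
\eqref{eq:action} there is $S\in\M(\lambda)$ with $\eps_S=\eps$ and
$m_S\notin\rad(\lambda)$. Choose $T$ with $\phi^{\lambda}(m_T,m_S)\neq 0$. By
Lemma~\ref{lemma:action}(b), $\C{S,T}{\lambda}m_S$ is a non-zero multiple of
$m_S$. Thus
\begin{equation}\label{eq:witness}
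\eps_S=\eps\quad\text{and}\quad\C{S,T}{\lambda}L(\lambda)\neq 0.
\end{equation}
As $L(\lambda)$ is a quotient of $\Delta(\mu)$,
Lemma~\ref{lemma:action}(a) gives $\mu\leq_{\eps}\lambda$. Exchanging
$\lambda$ and $\mu$, with the same $\eps$, gives $\lambda\leq_{\eps}\mu$.
Hence $\lambda=\mu$.
\end{proof}

\subsection{Some consequences}

The chain condition was used only for completeness, and the following holds
without it. Part (b) recovers \cite[Proposition 3.20]{ET}.

\begin{corollary}
Let $\lambda\in\X_0$, and let $\eps\in\E$ be any idempotent with
$\eps L(\lambda)\neq 0$.
\begin{enumerate}
\item The module $L(\lambda)$ is absolutely simple.

\item We have $[\Delta(\lambda):L(\lambda)]=1$, and
$[\Delta(\mu):L(\lambda)]=0$ unless $\mu\leq_{\eps}\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
\textit{(a).} The images of the $m_S$ span $L(\lambda)$, and the functionals
$\phi^{\lambda}(m_T,-)$ span its dual. By Lemma~\ref{lemma:action}(b), the
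map $\R\to\mathrm{End}_{\K}(L(\lambda))$ is onto.

\step{(b).} Choose $S,T$ as in \eqref{eq:witness}, which required only
$\eps L(\lambda)\neq 0$. No module killed by $\C{S,T}{\lambda}$ has
$L(\lambda)$ as a composition factor. By Lemma~\ref{lemma:action}, this
applies to $\rad(\lambda)$, and to $\Delta(\mu)$ whenever
$\mu\not\leq_{\eps}\lambda$.
\end{proof}

\section{Examples}\label{section:examples}

\subsection{The proof in examples}

\begin{example}
Take the affine zigzag algebra on three vertices with the datum of
\cite[Example 2.21]{ET}. For $i\in\mathbb{Z}/3\mathbb{Z}$, the $i$th cell
contains the vertex idempotent $e_i$ and the arrow from $i+1$ to $i$. This
arrow lies in the two-sided ideal generated by $e_{i+1}$. So the only
two-sided ideals spanned by a union of cells are $0$ and $\R$, which is why
the proof has to use left ideals.
\end{example}

\begin{example}
Let $\R$ be the restricted enveloping algebra of $\mathfrak{sl}_2$ in
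characteristic $p>2$, with the basis
$\C{S,T}{\lambda}=F^{S}1_{\lambda}E^{T}$, $0\leq S,T<p$, from
\cite[Section 4]{ET}. For the weight idempotent $\eps=1_{\nu}$, the basis
elements in $\R\eps$ are the $F^{S}E^{T}1_{\nu}$. They lie in the cell
$\lambda=\nu+2T$, which decreases in $<_{\eps}$ as $T$ grows. So the
completeness step selects the largest $T$ with $E^{T}1_{\nu}L\neq 0$. Then
$w=E^{T}1_{\nu}v$ is a non-zero vector of weight $\lambda$ killed by $E$, and
\eqref{eq:map} is the map $m_U\mapsto F^{U}w$ from a baby Verma module. In
this case our proof is the usual argument with highest weight vectors.
\end{example}

\subsection{The hypotheses}

Condition (e) of Definition~\ref{definition:datum} is an essential ingredient
of the original proof, see \cite[Remark 2.10]{ET}. It does not follow from the
other axioms, so Theorem~\ref{theorem:main} applies to more data even when
$\X$ is finite.

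\begin{example}
Let $\R$ have the basis $\eps_1,\eps_2,z,p_{ij},q_{ij}$ with
$i,j\in\{1,2\}$. Here $\eps_1,\eps_2$ are orthogonal idempotents with sum $1$,
and $z\in\eps_1\R\eps_1$ and $p_{ij},q_{ij}\in\eps_i\R\eps_j$. The only
non-zero products of two of the last nine basis elements are
\[
zp_{12}=q_{12},\qquad p_{21}z=q_{21},\qquad zq_{11}=q_{11}z=p_{11}.
\]
Every product of three of these nine elements vanishes with either
bracketing, so $\R$ is associative. Let ${}^{\star}$ fix $\eps_1,\eps_2,z$ and
transpose the double indices. Take $\E=\{\eps_1,\eps_2\}$ and the five cells
$\{\eps_1\}$, $\{\eps_2\}$, $\{z\}$, $\{p_{ij}\}$, $\{q_{ij}\}$, labeled
$1,2,z,p,q$, with the total orders
\[
p<_{\eps_1}q<_{\eps_1}z<_{\eps_1}1<_{\eps_1}2,
\qquad
q<_{\eps_2}p<_{\eps_2}z<_{\eps_2}1<_{\eps_2}2.
\]
Then (a)--(d) hold, with $r_a=0$ for each of the nine nilpotent basis elements
$a$. Condition (e), applied to $zp_{12}=q_{12}$ and $zq_{11}=p_{11}$, would
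force both $q\leq_{\eps_1}p$ and $p\leq_{\eps_1}q$. So it fails for these
cells and idempotents, whichever orders are chosen.
\end{example}

\begin{remark}
The chain condition cannot be dropped, even for a single order. The standard
example, see \cite[Section 1.2]{Gr}, is $\K[x]$ with cells $\{x^n\}$ ordered
by $0>1>2>\cdots$. Here $\X_0=\{0\}$, and the simple module $\K[x]/(x-1)$ is
missed. Every cell acts non-trivially on it, so there is no minimal one to
choose.
\end{remark}

\end{document}
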